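\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\nbhd}[2]{\operatorname{nbhd}_{#2}(#1)}
\newcommand{\sma}{\mathrm{small}}
\newcommand{\keep}{\mathrm{keep}}

\title{Prescribed projections of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Davies and Falconer allow the projections of a set to be prescribed in almost every direction. We prove prescribed projection theorems for measures, in all dimensions, for linear and nonlinear projections, and for an arbitrary finite measure on the set of directions. A family of densities can be realized outside an arbitrarily small set as the projections of a nonnegative function, with mass at most $M+\e$ for every $\e>0$, if and only if it is dominated by the projections of a measure of mass at most $M$. It follows that every measurable function is, almost everywhere, a Radon transform. We also show that any Borel set of $k$-planes in $\R^n$ is, up to a null set, the set of planes onto which some probability measure projects absolutely continuously. The $L^2$ analogue of this statement is false unless $(n,k)=(2,1)$. The proof combines randomly placed Venetian blinds in space with an efficient covering in the space of directions.
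\end{abstract}

\maketitle

\section{Introduction}

Davies \cite{Davies} showed that a measurable plane set can be covered by lines without increasing its area. The dual statement, which Falconer \cite{Falconer} extended to all dimensions, is known as the digital sundial theorem.
\begin{quote}
\textit{For each $k$-plane $V$ through the origin of $\R^n$, let $W_V\subset V$ be a set depending measurably on $V$. Then some $E\subset\R^n$ has the property that, for almost every $V$, the projection $\pi_V(E)$ differs from $W_V$ by a null set.}
\end{quote}
Talagrand \cite{Talagrand} prescribed the lengths of the projections of a compact set, and Cs\"ornyei \cite{Csornyei} proved Davies' covering theorem for arbitrary $\sigma$-finite measures. Chang, McDonald and Taylor \cite{CMT} replaced lines by translates of a strictly convex arc. With Fraser and Meyer \cite{CFMMT}, they went on to treat planar $C^1$ families of projections whose fibers turn monotonically.

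These results concern sets. Much of projection theory is carried out with measures \cite{Mattila}, so it is natural to ask: \textit{how freely can the projections of a measure be prescribed?}

At first sight there is very little freedom. All orthogonal projections of a measure have the same mass, and they satisfy moment conditions \cite{Helgason}. A compactly supported measure is determined by its projections onto any set of planes of positive measure. Moreover, a sundial is built by giving each small range of directions its own piece of the set. A finite measure cannot afford this, since the same mass has to serve all directions at once. We show that, once an arbitrarily small exceptional set is allowed, the only remaining constraint is an obvious inequality.

We work with the following class of projections.

\begin{dfn}\label{admissible}
Let $1\le k<n$, let $\Omega\subset\R^n$ be open, and let $A$ be a compact metric space with a finite Borel measure $m$. For $\alpha\in A$, let $V_\alpha$ be a $k$-dimensional subspace of a fixed Euclidean space, depending continuously on $\alpha$. An \textbf{admissible family} consists of maps $\Phi_\alpha:\Omega\to V_\alpha$ and a Borel weight $w:A\times\Omega\to[0,1]$ such that:
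\begin{enumerate}[label=(A\arabic*)]
\item each $\Phi_\alpha$ is a $C^1$ submersion, and $\Phi_\alpha(x)$ and $D\Phi_\alpha(x)$ are continuous in $(\alpha,x)$;
\item for each $x$, the map $\alpha\mapsto\ker D\Phi_\alpha(x)$ is injective;
\item for each $x$, the function $w(\alpha,\cdot)$ is continuous at $x$ for $m$-almost every $\alpha$.
\end{enumerate}
\end{dfn}

Little is lost by thinking of $V_\alpha=\R^k$ and $w=1$. The \textbf{projection} $R_\alpha\mu$ of a measure $\mu$ is the image of $w(\alpha,\cdot)\mu$ under $\Phi_\alpha$. The space of fibers is
\[
Z=\{(\alpha,y):\alpha\in A,\ y\in V_\alpha\},\qquad d\lambda=dy\,dm(\alpha).
\]
If $\mu=f\,dx$, then by the coarea formula the density of $R_\alpha\mu$ is the Radon transform
\[
Rf(\alpha,y)=\int_{\Phi_\alpha^{-1}(y)}f(x)\,\frac{w(\alpha,x)}{J\Phi_\alpha(x)}\,d\mathcal H^{n-k}(x),
\]
where $J\Phi_\alpha$ is the $k$-dimensional Jacobian. Every such transform vanishes outside $Z^*=\{R\one_\Omega>0\}$.

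An admissible family is fixed from now on. The main result is the following.

\begin{thm}[Prescribed densities with optimal mass]\label{main}
Let $g:Z\to[0,\infty)$ be Borel, let $Q\subset\Omega$ be compact, and let $M\ge0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some positive measure $\mu$ on $Q$, of mass at most $M$, satisfies $g(\alpha,y)\,dy\le R_\alpha\mu$ for $m$-almost every $\alpha$.
\item For every $\e>0$ there is a function $\rho\ge0$ on $\Omega$, vanishing outside the $\e$-neighborhood of $Q$, with
\[
\int\rho\le M+\e\qquad\text{and}\qquad\lambda\{R\rho\ne g\}<\e.
\]
\end{enumerate}
\end{thm}

For example, the density $\pi^{-1}(1-|x|^2)^{-1/2}$ on the unit disk has mass $2$, and its integral along every chord is $1$. So \emph{any} measurable assignment of values in $[0,1]$ to the chords is, outside a set of lines of measure $\e$, the X-ray transform of a nonnegative function of mass at most $2+\e$. The mass does not depend on the complexity of the pictures being displayed.

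If we give up positivity and finite mass, then the exceptional set disappears, and so does every range condition.

\begin{thm}[Every function is a Radon transform]\label{onto}
Let $g:Z\to\R$ be a Borel function vanishing outside $Z^*$. There is a Borel function $f$ on $\Omega$ such that $R|f|<\infty$ and $Rf=g$ at $\lambda$-almost every point.
\end{thm}

Our third theorem describes where the projections of a single probability measure can be absolutely continuous.

\begin{thm}[Prescribed absolute continuity]\label{ac}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every Borel set $B\subset A$ there is a compactly supported probability measure $\mu$ on $\Omega$ such that $R_\alpha\mu$ is absolutely continuous for $m$-almost every $\alpha\in B$ and singular for $m$-almost every $\alpha\notin B$.
\item For every Borel set $W\subset Z^*$, with sections $W_\alpha\subset V_\alpha$, there is a probability measure $\mu$ carried by a $\sigma$-compact set $E\subset\Omega$ such that, for $m$-almost every $\alpha$, the absolutely continuous part of $R_\alpha\mu$ is equivalent to Lebesgue measure on $W_\alpha$, and $|\Phi_\alpha(E)\setminus W_\alpha|=0$.
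\end{enumerate}
\end{thm}

Part (b) contains the sundial theorem as stated above. To our knowledge, Theorems \ref{main}--\ref{ac} are new even for orthogonal projections in the plane. Some remarks on their scope follow.

\begin{rmk}
The following families are admissible.
\begin{enumerate}
\item Orthogonal projections, where $A$ is any compact subset of the Grassmannian $G(n,k)$ and $m$ is any finite measure on it. Restricted and fractal families of directions are included.
\item The curve projections $\Phi_\alpha(x)=x_2+f(\alpha-x_1)$ of \cite{CMT}, where $f\in C^1([0,1])$ has strictly monotone derivative. Extend $f$ to $\R$ keeping these properties, let $m$ be Lebesgue measure on an interval $A$, and let $w=\one_{[0,1]}(\alpha-x_1)$. On the strip $A\times\R$, the operator $R$ is convolution with the measure $dt$ on the graph of $f$. Patches of strictly convex $C^1$ graphs in $\R^n$ are handled in the same way.
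\item The pinned distances $|x-\alpha|$ and the central projections $(x'-\alpha)/x_n$, where $x=(x',x_n)$ lies in the half-space $x_n>0$ and $\alpha$ lies in a compact subset of its boundary.
\end{enumerate}
Condition (A2) excludes families with tangent fibers. We make no claim about those, and in particular we do not give the description of all efficiently covering families asked for in \cite{CMT}.
\end{rmk}

\begin{rmk}
The exceptional set in Theorem \ref{main} cannot be removed, even if we allow singular finite measures and prescribe only the absolutely continuous parts of their projections. In the plane, let $g=1$ on those chords of the unit disk whose directions lie in a dense open set of small measure, and let $g=0$ on all other lines. If the projections of a finite measure dominate $g$, then by weak continuity \emph{every} projection dominates Lebesgue measure on $[-1,1]$.
\end{rmk}

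\begin{rmk}\label{L2remark}
When $(n,k)\ne(2,1)$, square integrability of the orthogonal projections outside a small ball of $G(n,k)$ forces square integrability inside the ball; see Appendix \ref{appendix}. So Theorem \ref{ac}(a) has no $L^2$ counterpart in these dimensions.
\end{rmk}

\begin{rmk}
Zalcman \cite{Zalcman} found a nonzero function on the plane whose integral along every line converges absolutely and vanishes. If we only ask this for almost every line, Theorem \ref{onto} gives a compactly supported example. Indeed, the X-ray transform of a disk can be cancelled by a function on a surrounding annulus.
\end{rmk}

\subsection{Notation and elementary facts}
We write $|E|$ for Lebesgue measure, $\nbhd{E}{\delta}$ for the open $\delta$-neighborhood of $E$, and $\|\mu\|$ for total mass. Let $\cD$ be the class of bounded nonnegative Borel functions with compact support in $\Omega$. We identify $\rho\in\cD$ with the measure $\rho\,dx$. The symbols $P_\alpha$ and $P$ denote $R_\alpha$ and $R$ with $w$ replaced by $1$. The \textbf{shadow} of $E\subset\Omega$ is
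\[
\Sh(E)=\{(\alpha,\Phi_\alpha(x)):\alpha\in A,\ x\in E\}.
\]
It is compact when $E$ is, and both $R\rho$ and $P\rho$ vanish outside $\Sh(\supp\rho)$.

For a finite measure $\mu$, let $R\mu=\int R_\alpha\mu\,dm(\alpha)$, viewed as a measure on $Z$. By uniqueness of disintegration, the inequality in Theorem \ref{main}(a) is equivalent to $g\lambda\le R\mu$. For the same reason, the Lebesgue decomposition of $R\mu$ with respect to $\lambda$ induces that of $R_\alpha\mu$ for almost every $\alpha$. We have
\begin{equation}\label{adjoint}
\int\psi\,dR\mu=\int R^*\psi\,d\mu,\qquad R^*\psi(x)=\int_A w(\alpha,x)\,\psi(\alpha,\Phi_\alpha(x))\,dm(\alpha).
\end{equation}
If $\psi$ is bounded, Borel, and continuous on each $V_\alpha$, then $R^*\psi$ is continuous by (A3) and dominated convergence. A few sets below are only analytic or coanalytic; they are measurable for the completed measures.

\subsection{Outline of the proof strategy}
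Everything rests on one operation. Given $\rho\in\cD$ and a compact set $K\subset A$, we move the mass of $\rho$ slightly. The projections indexed by $K$ become supported on tiny sets, while the others hardly change in $L^1$.

In Section \ref{blindsection} we use the Venetian blind construction familiar from \cite{Falconer,CMT} to build one model measure. Its projections have tiny support for a ``slab'' of directions. Away from the slab their densities are bounded, independently of how tiny those supports are. We replace $\rho$ by many small, randomly placed copies of the model. By the law of large numbers, this restores the projections outside the slab.

When $(n,k)=(2,1)$, a slab is an arc of directions, and $K$ is easily approximated by arcs. In all other dimensions a slab is a thickened hypersurface, which extends far beyond a small ball $K$. This is the reason for Remark \ref{L2remark}. The way around it is that $K$ can be \emph{efficiently covered} by such hypersurfaces, in the sense of Davies. We deduce this from Cs\"ornyei's theorem in Section \ref{coversection}.

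Section \ref{keysection} combines the two ingredients into a key lemma, which multiplies $R\rho$ by an arbitrary function with values in $[0,1]$, up to small errors. Section \ref{proofsection} removes the errors by iteration. The iteration for Theorem \ref{main} follows the usual pattern of Lusin-type theorems, such as Alberti's \cite{Alberti}.

\section{The Venetian blind construction}\label{blindsection}

\subsection{Blinds on a Lipschitz graph}
We keep all the blinds on one Lipschitz graph. This is the source of the uniform density bound.

\begin{lem}[Iterated Venetian blinds]\label{blinds}
Let $0<\tau_1<\tau_2<1$ and $\delta>0$. There are a continuous piecewise linear function $F:[0,1]\to[0,1]$ with slopes in $[0,1]$, and a finite union $T\subset[0,1]$ of closed intervals with $|T|=\tau_1/\tau_2$, such that
\[
|\{F(t)-\tau t:t\in T\}|\le\delta\qquad\text{for all }\tau\in[\tau_1,\tau_2].
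\]
\end{lem}

\begin{proof}
Fix an integer $q\ge3/\delta$ and put $s_j=\tau_1+j(\tau_2-\tau_1)/q$ for $0\le j\le q$. Start with $F_0(t)=s_0t$ and $T_0=[0,1]$.

Suppose that $T_j$ consists of $N_j$ intervals, on which $F_j$ has slope $s_j$. Divide these into subintervals of length at most $\eta_j=2^{-j-1}/(qN_j)$. On each subinterval, replace $F_j$ by the function with the same endpoint values that has slope $s_{j+1}$ on an initial fraction $s_j/s_{j+1}$ and slope $0$ on the rest. This defines $F_{j+1}$. Let $T_{j+1}$ be the union of the initial parts.

Put $F=F_q$ and $T=T_q$, so that $|T|=s_0/s_q$. Since $|F_{i+1}-F_i|\le\eta_i$ and $N_i$ is nondecreasing, we have $|F-F_j|\le1/(qN_j)$. Given $\tau$, choose $j$ with $|\tau-s_j|\le1/q$. The function $F(t)-\tau t$ maps each interval $I$ of $T_j$ into an interval of length $|I|/q+2/(qN_j)$. These lengths sum to at most $3/q$, and $T\subset T_j$.
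\end{proof}

\subsection{Randomly placed blinds}
A \textbf{frame} is a list $\mathbf e=(e_1,\dots,e_{k-1},a,b)$ of vectors in $\R^n$. Given $(\alpha,x)$, write $L=D\Phi_\alpha(x)$ and set
\[
h(\tau)=\det\bigl(Le_1,\dots,Le_{k-1},L(a+\tau b)\bigr),\qquad H_{\mathbf e}(\alpha,x)=h(0)h(1).
\]
The determinant is taken in an orthonormal basis of $V_\alpha$. The function $H_{\mathbf e}$ does not depend on the basis, and it is continuous. Since $h$ is affine, $H_{\mathbf e}<0$ means that $h$ changes sign in $(0,1)$, and $H_{\mathbf e}>0$ means that $h$ has no zero in $[0,1]$.

\begin{lem}[Small projections on one slab]\label{oneslab}
Let $\rho\in\cD$ be supported in an open set $U\subset\Omega$, and let $\mathbf e$ be a frame. Let $A_\sma,A_\keep\subset A$ be compact sets with
\[
H_{\mathbf e}<0\ \text{ on }A_\sma\times\supp\rho,\qquad H_{\mathbf e}>0\ \text{ on }A_\keep\times\supp\rho.
\]
For every $\e>0$ there are an open set $U'\subset U$ and a function $\rho'\in\cD$ supported in $U'$, with $\|\rho'\|=\|\rho\|$, such that
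\begin{enumerate}[label=(\alph*)]
\item $|\Phi_\alpha(U')|<\e$ for all $\alpha\in A_\sma$;
\item $\int_{A_\keep}\|P_\alpha\rho'-P_\alpha\rho\|_{L^1}\,dm(\alpha)<\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\|\rho\|=1$. We will choose parameters $M\ge1$ and $\delta,\zeta,r\in(0,1)$, in this order. The constants $c,C$ are independent of all four.

\emph{The model measure.} By compactness, the zeros of $h$ for $(\alpha,x)\in A_\sma\times\supp\rho$ lie in an interval $[\tau_1,\tau_2]\subset(0,1)$. Take $F$ and $T$ from Lemma \ref{blinds}, and let $N_T$ be the number of intervals of $T$. Define
\[
\gamma(t)=\sum_{i<k}t_ie_i+t_ka+F(t_k)b,\qquad\Sigma=\gamma\bigl([0,1]^{k-1}\times T\bigr).
\]
Let $\sigma$ be the law of $\gamma(t)+\zeta\xi$, where $t$ is uniform on $[0,1]^{k-1}\times T$ and $\xi$ is independent and uniform on the unit ball of $\R^n$. Then $\sigma$ has a bounded density. Let $\sigma_{x,r}$ be its image under $z\mapsto x+rz$.

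The set $\nbhd{\Sigma}{2\zeta}$ lies in a ball independent of the parameters. For $z,z'$ in that ball, $x\in\supp\rho$ and small $r$, (A1) gives
\begin{equation}\label{linearize}
|\Phi_\alpha(x+rz)-\Phi_\alpha(x+rz')-rL(z-z')|\le\omega(r)\,r|z-z'|,
\end{equation}
where $\omega(r)\to0$ as $r\to0$, uniformly in $\alpha$ and $x$.

\emph{Directions in $A_\keep$.} Since the slopes of $F$ lie in $[0,1]$, we have
\[
\gamma(t)-\gamma(t')=\sum_{i<k}(t_i-t_i')e_i+(t_k-t_k')(a+\tau b)
\]
for some $\tau\in[0,1]$. The matrices $(Le_1,\dots,Le_{k-1},L(a+\tau b))$ are uniformly invertible for $(\alpha,x,\tau)\in A_\keep\times\supp\rho\times[0,1]$. By \eqref{linearize}, for small $r$ the map $t\mapsto\Phi_\alpha(x+r\gamma(t)+r\zeta\xi)$ multiplies all distances by at least $cr$. As $|T|=\tau_1/\tau_2$, it follows that
\begin{equation}\label{densitybound}
P_\alpha\sigma_{x,r}\le Cr^{-k}\,dy\qquad(\alpha\in A_\keep,\ x\in\supp\rho).
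\end{equation}

\emph{Directions in $A_\sma$.} Let $\tau$ be the zero of $h$, and let $\ell(y)=\det(Le_1,\dots,Le_{k-1},y)$. This linear functional is nonzero, and
\[
\ell(L\gamma(t))=\ell(Lb)\,\bigl(F(t_k)-\tau t_k\bigr).
\]
So the unit functional $\ell/\|\ell\|$ maps the bounded set $L\Sigma$ into at most $N_T$ intervals of total length at most $C\delta$. Hence $|\nbhd{L\Sigma}{s}|\le C(\delta+N_Ts)$ for $s\le1$. By \eqref{linearize}, if $\zeta$ and $r$ are small enough in terms of $\delta$ and $N_T$, then
\begin{equation}\label{smallbound}
|\Phi_\alpha(x+r\nbhd{\Sigma}{2\zeta})|\le C\delta r^k\qquad(\alpha\in A_\sma,\ x\in\supp\rho).
\end{equation}

\emph{Sampling.} Let $N=\lceil Mr^{-k}\rceil$, and let $x_1,\dots,x_N$ be independent points with law $\rho$. Put
\[
\rho'=\frac1N\sum_{i=1}^N\sigma_{x_i,r},\qquad U'=\bigcup_{i=1}^N\bigl(x_i+r\nbhd{\Sigma}{2\zeta}\bigr).
\]
For small $r$ we have $U'\subset U$. By \eqref{smallbound}, every sample satisfies $|\Phi_\alpha(U')|\le CM\delta$ for $\alpha\in A_\sma$.

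The mean of $\rho'$ is $\bar\rho=\rho*\sigma_{0,r}$. For $\alpha\in A_\keep$, independence and \eqref{densitybound} give
\[
\mathbb E\,|P\rho'(\alpha,y)-P\bar\rho(\alpha,y)|^2\le\frac{Cr^{-k}}N\,P\bar\rho(\alpha,y)\le\frac CM\,P\bar\rho(\alpha,y)
\]
for almost every $y$. All these functions vanish outside a fixed compact subset of $Z$. By the Cauchy--Schwarz inequality, some sample therefore satisfies
\[
\int_{A_\keep}\|P_\alpha\rho'-P_\alpha\rho\|_{L^1}\,dm\le CM^{-1/2}+m(A)\,\|\bar\rho-\rho\|_{L^1}.
\]
The last term tends to $0$ with $r$. Choose $M$ with $CM^{-1/2}<\e/2$, then $\delta$ with $CM\delta<\e$, then $\zeta$, and finally $r$.
\end{proof}

\section{Efficient coverings in the space of directions}\label{coversection}

We use the following special case of Cs\"ornyei's theorem.

\begin{thm}[Cs\"ornyei \cite{Csornyei}]\label{cs}
Let $\nu$ be a finite Borel measure on $\R^2$, and let $K\subset\R^2$ be compact. There is a Borel family of lines whose union $\Lambda$ satisfies $\nu(\Lambda)=\nu(K)$, and such that for every point of $K$ the directions of the lines of the family through that point form a residual set.
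\end{thm}

Call a family of linear maps $X\to X'$ between Euclidean spaces \textbf{efficient} if it has the following property. For every finite Borel measure $\nu$ on $X$, every compact $K\subset X$ and every $\e>0$, there are finitely many maps $T_j$ in the family and closed balls $D_j\subset X'$ with
\[
K\subset\bigcup_jT_j^{-1}(\operatorname{int}D_j),\qquad\nu\Bigl(\bigcup_jT_j^{-1}(D_j)\setminus K\Bigr)<\e.
\]
The identity map alone is efficient, by outer regularity. The compositions of two efficient families form an efficient family: apply the second family to each ball $D_j$ and the image of $\nu$ under $T_j$, dividing $\e$ by the number of balls.

\begin{lem}[Efficient covering by rank-one slabs]\label{rankone}
On the space of $k\times d$ matrices, the functionals $\Theta\mapsto u\cdot\Theta v$, with $u\in\R^k$ and $v\in\R^d$ nonzero, form an efficient family.
\end{lem}

\begin{proof}
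We claim that for any $p\ge1$ and $l\ge0$ the maps
\[
T_s\bigl((a_1,b_1),\dots,(a_p,b_p),c\bigr)=(a_1+sb_1,\dots,a_p+sb_p,c),\qquad s\in\R,
\]
form an efficient family on $(\R^2)^p\times\R^l$. The lemma follows from the claim by composition. First use it with $p=k$ to merge the columns of $\Theta$ one at a time, reaching a vector $\Theta v$ with $v_1=1$. Then use it with $p=1$ to merge the coordinates of this vector, reaching $u\cdot\Theta v$ with $u_1=1$.

To prove the claim, we may assume that $\nu$ has compact support. A compact set is covered by finitely many closed boxes with small excess, so we may also assume that $K=K_1\times\dots\times K_p\times K_0$ is a box. For $1\le i\le p$, apply Theorem \ref{cs} to $K_i$ and the $i$th marginal of $\nu$. This gives a family of lines with union $\Lambda_i$. The set
\[
\Lambda=\Lambda_1\times\dots\times\Lambda_p\times K_0
\]
satisfies $\nu(\Lambda\setminus K)=0$. Choose an open set $O\supset\Lambda$ with $\nu(O\setminus K)<\e$.

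Let $\xi=(\xi_1,\dots,\xi_p,c)\in K$. A finite intersection of residual sets is residual. So there is an $s$ such that, for every $i$, the line through $\xi_i$ with direction $(-s,1)$ belongs to the $i$th family. The whole fiber of $T_s$ through $\xi$ then lies in $\Lambda$. Consequently the compact set $T_s(\supp\nu\setminus O)$ misses a closed ball $D$ centered at $T_s\xi$. Finitely many of the sets $T_s^{-1}(\operatorname{int}D)$ cover $K$, and each set $T_s^{-1}(D)$ meets $\supp\nu$ only inside $O$.
\end{proof}

\begin{lem}[Covering a set of parameters]\label{cover}
Let $x_0\in\Omega$, let $K\subset A$ be compact, and let $\e>0$. There are frames $\mathbf e_1,\dots,\mathbf e_q$ such that
\[
K\subset\bigcup_i\{\alpha:H_{\mathbf e_i}(\alpha,x_0)<0\},\qquad
m\Bigl(\bigcup_i\{\alpha:H_{\mathbf e_i}(\alpha,x_0)\le0\}\setminus K\Bigr)<\e.
\]
\end{lem}

\begin{proof}
Put $L_\alpha=D\Phi_\alpha(x_0)$. For $X\in G(n,k)$, let $A_X$ be the open set of those $\alpha$ for which $L_\alpha$ is injective on $X$. Each $\alpha$ belongs to $A_X$ for almost every $X$. By Fubini's theorem, $m(A\setminus A_X)=0$ for almost every $X$. Thus $K$ is a finite union of compact sets, each contained in some $A_X$ of full measure. It suffices to treat one of these, so assume $K\subset A_X$.

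Choose coordinates in which $X=\R^k\times\{0\}$. For $\alpha\in A_X$, write
\[
L_\alpha(x',x'')=G_\alpha(x'+\Theta_\alpha x''),
\]
where $G_\alpha:\R^k\to V_\alpha$ is invertible and $\Theta_\alpha$ is a $k\times(n-k)$ matrix. The map $\alpha\mapsto\Theta_\alpha$ is continuous, and it is injective by (A2). Apply Lemma \ref{rankone} to the images of $m$ and $K$ under this map. We obtain finitely many slabs
\[
\{\alpha\in A_X:c\le u\cdot\Theta_\alpha v\le c'\}.
\]
The corresponding open slabs cover $K$. By injectivity, the part of their union outside $K$ has measure less than $\e$.

For each slab, let $e_1,\dots,e_{k-1}$ be a basis of $u^\perp\times\{0\}$, and put
\[
a=\bigl(-c\,u/|u|^2,\ v\bigr),\qquad b=\bigl(-(c'-c)\,u/|u|^2,\ 0\bigr).
\]
For $\alpha\in A_X$, the function $h(\tau)$ of this frame is a nonzero multiple of $u\cdot\Theta_\alpha v-c-\tau(c'-c)$. So within $A_X$, the conditions $H_{\mathbf e}<0$ and $H_{\mathbf e}\le0$ define the open slab and the closed slab, respectively. Since $A\setminus A_X$ is null, the lemma follows.
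\end{proof}

\section{Key lemma for prescribed projections}\label{keysection}

Let $\rho,\rho'\in\cD$. We call $\rho'$ an \textbf{$\e$-rearrangement} of $\rho$ if there are finite decompositions $\rho=\sum\rho_i$ and $\rho'=\sum\rho_i'$ in $\cD$ such that, for each $i$, the functions $\rho_i$ and $\rho_i'$ have equal mass and are supported in one ball of radius at most $\e$ centered in $\supp\rho$.

\begin{lem}[Key lemma]\label{key}
Let $\rho\in\cD$, let $\kappa:Z\to[0,1]$ be Borel, and let $\e>0$. There are an $\e$-rearrangement $\rho'$ of $\rho$ and a Borel set $S\subset Z$ with $\lambda(S)<\e$ such that
\begin{enumerate}[label=(\alph*)]
\item $\int_{Z\setminus S}|R\rho'-\kappa R\rho|\,d\lambda<\e$;
\item $\Sh(\supp\rho')\cap\{\kappa=0\}\subset S$.
\end{enumerate}
\end{lem}

We first treat the case in which $\rho$ has small support and $\kappa$ is an indicator function depending only on $\alpha$.

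\begin{lem}[Key lemma, local version]\label{local}
Let $x_0\in\Omega$, let $K\subset A$ be compact, and let $\e>0$. Every sufficiently small open ball $U$ centered at $x_0$ has the following property. For each $\rho\in\cD$ supported in $U$ and each $\eta>0$, there is $\rho'\in\cD$ supported in $U$, with $\|\rho'\|=\|\rho\|$, such that
\[
|\Phi_\alpha(\supp\rho')|<\eta\quad(\alpha\in K),\qquad
\int_{A\setminus K}\|P_\alpha\rho'-P_\alpha\rho\|_{L^1}\,dm\le\e\|\rho\|.
\]
\end{lem}

\begin{proof}
Take frames $\mathbf e_1,\dots,\mathbf e_q$ from Lemma \ref{cover}, with $\e/3$ in place of $\e$. Write $K=K_1\cup\dots\cup K_q$, where $K_i$ is compact and $H_{\mathbf e_i}(\cdot,x_0)<0$ on $K_i$. Choose a compact set $A_\keep$ on which every $H_{\mathbf e_i}(\cdot,x_0)$ is positive, with
\[
m\bigl(A\setminus(K\cup A_\keep)\bigr)<\e/3.
\]
If $U$ is small, these strict inequalities for $H_{\mathbf e_i}$ persist when $x_0$ is replaced by any $x\in U$.

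We may assume $\|\rho\|>0$. Starting from $\rho_0=\rho$ and $U_0=U$, apply Lemma \ref{oneslab} $q$ times. At step $i$ use $\rho_{i-1}$, $U_{i-1}$, the frame $\mathbf e_i$, the sets $A_\sma=K_i$ and $A_\keep$, and the tolerance $\min\{\eta,\e\|\rho\|/(3q)\}$. This gives $\rho_i$ supported in $U_i\subset U_{i-1}$. Let $\rho'=\rho_q$.

The first conclusion holds because $\supp\rho'\subset U_i$ for every $i$. In the second, $A_\keep$ contributes at most $\e\|\rho\|/3$. On the rest of $A\setminus K$ the integrand is at most $2\|\rho\|$, so that part contributes at most $2\e\|\rho\|/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
All functions constructed below are supported in a fixed compact neighborhood $Q\subset\Omega$ of $\supp\rho$. By Lusin's theorem, $\kappa$ agrees on $\Sh(Q)$ with a continuous function $Z\to[0,1]$, except on a set of small measure. We add that set to $S$, and so we may assume that $\kappa$ is continuous. Since $\e$ is arbitrary, it is enough to bound the integral in (a) by $5\e\|\rho\|$.

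Fix an integer $q\ge1/\e$. For $x\in\supp\rho$ and $1\le j\le q$, consider the compact set
\[
K_j(x)=\{\alpha:\kappa(\alpha,\Phi_\alpha(x))\le j/q\}.
\]
Choose an open ball $U_x\subset Q$ centered at $x$, of radius at most $\e$, to which Lemma \ref{local} applies for each of the sets $K_j(x)$. By (A3) and uniform continuity, we can also require
\begin{equation}\label{osc}
\int_A\operatorname*{osc}_{U_x}w(\alpha,\cdot)\,dm\le\e,\qquad
\sup_{\alpha\in A}\ \operatorname*{osc}_{U_x}\kappa(\alpha,\Phi_\alpha(\cdot))\le\frac1q.
\end{equation}
Cover $\supp\rho$ by finitely many balls $U_i=U_{x_i}$, and write $\rho=\sum\rho_i$ with $\rho_i\in\cD$ supported in $U_i$. Apply Lemma \ref{local} to $\rho_i/q$ and $K_{ij}=K_j(x_i)$, and call the result $\rho_{ij}'$. Put
\[
\rho_i'=\sum_j\rho_{ij}',\qquad\rho'=\sum_i\rho_i',\qquad
S=\bigcup_{i,j}\{(\alpha,\Phi_\alpha(x)):\alpha\in K_{ij},\ x\in\supp\rho_{ij}'\}.
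\]
Then $\rho'$ is an $\e$-rearrangement of $\rho$. The parameter $\eta$ of Lemma \ref{local} is chosen after the balls, so $\lambda(S)$ can be made as small as we wish.

To prove (b), suppose $x\in\supp\rho_{ij}'$ and $\kappa(\alpha,\Phi_\alpha(x))=0$. Then \eqref{osc} gives $\alpha\in K_{i1}\subset K_{ij}$, and so $(\alpha,\Phi_\alpha(x))\in S$.

To prove (a), put $w_i(\alpha)=w(\alpha,x_i)$ and $\kappa_i(\alpha)=q^{-1}\#\{j:\alpha\notin K_{ij}\}$. We compare the functions
\[
R\rho_i',\qquad w_iP\rho_i',\qquad w_i\kappa_iP\rho_i,\qquad\kappa_iR\rho_i,\qquad\kappa R\rho_i
\]
in $L^1(Z\setminus S)$. By \eqref{osc}, the first and second differ by at most $\e\|\rho_i\|$, and so do the third and fourth. Outside $S$ we have $P\rho_{ij}'=\one_{\{\alpha\notin K_{ij}\}}P\rho_{ij}'$. Lemma \ref{local} therefore shows that the second and third differ by at most $\e\|\rho_i\|$. Finally, $\kappa_i(\alpha)$ is within $1/q$ of $\kappa(\alpha,\Phi_\alpha(x_i))$, so $|\kappa_i-\kappa|\le2/q$ wherever $R\rho_i\ne0$. The last two functions thus differ by at most $2\e\|\rho_i\|$. Summing over $i$ finishes the proof.
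\end{proof}

\section{Proofs of the main theorems}\label{proofsection}

\subsection{Prescribed densities}
The measure in Theorem \ref{main}(a) may be singular, so we begin by smoothing it.

\begin{lem}[Smoothing]\label{smooth}
Let $\mu$ be a finite measure with compact support in $\Omega$, and suppose $0\le g\lambda\le R\mu$. Let $\chi_r$ be the uniform probability density on $B(0,r)\subset\R^n$. Then
\[
\int\bigl(g-R(\mu*\chi_r)\bigr)_+\,d\lambda\to0\qquad\text{as }r\to0.
\]
\end{lem}

\begin{proof}
For almost every $\alpha$, we have $g(\alpha,y)\,dy\le R_\alpha\mu$, and $w(\alpha,\cdot)$ is continuous at $\mu$-almost every point. The second statement follows from (A3) and Fubini's theorem. Fix such an $\alpha$. By the Radon--Nikodym theorem there is a measure $\mu'\le\mu$ with $R_\alpha\mu'=g(\alpha,y)\,dy$. By dominated convergence in $\alpha$, it suffices to show that $R_\alpha(\mu'*\chi_r)\to g(\alpha,\cdot)$ in $L^1$.

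Let $k_{x,r}$ be the density of the image of $\chi_r$ under the linear map $D\Phi_\alpha(x)$. If $w(\alpha,\cdot)$ is continuous at $x$, then
\[
\bigl\|R_\alpha\bigl(\chi_r(\cdot-x)\bigr)-w(\alpha,x)\,k_{x,r}(\cdot-\Phi_\alpha(x))\bigr\|_{L^1}\to0.
\]
To see this, complete $\Phi_\alpha$ to a local diffeomorphism and rescale by $r$ about $x$. The rescaled maps converge in $C^1$ to a linear isomorphism, and the change of variables formula applies. Hence $R_\alpha(\mu'*\chi_r)$ differs by $o(1)$ in $L^1$ from
\begin{equation}\label{kernel}
\int k_{x,r}(\cdot-\Phi_\alpha(x))\,w(\alpha,x)\,d\mu'(x).
\end{equation}

The map $x\mapsto k_{x,1}$ is continuous into $L^1$, and $\|k_{x,r}-k_{x',r}\|_{L^1}$ does not depend on $r$. Given $\e>0$, partition $\supp\mu$ into finitely many Borel sets $Q_i$, with points $x_i\in Q_i$, such that $\|k_{x,r}-k_{x_i,r}\|_{L^1}\le\e$ on $Q_i$. The measures $R_\alpha(\mu'|_{Q_i})$ have densities $g_i$ with sum $g(\alpha,\cdot)$. The function \eqref{kernel} is within $\e\|\mu\|$ of $\sum_ig_i*k_{x_i,r}$, which converges to $g(\alpha,\cdot)$ in $L^1$.
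\end{proof}

\begin{lem}[Approximation from below]\label{below}
Let $\mu$ be a finite measure with compact support in an open set $U\subset\Omega$, and suppose $0\le g\lambda\le R\mu$. For every $\e>0$ there is $\rho\in\cD$ supported in $U$, with $\|\rho\|=\|\mu\|$, such that $0\le g-R\rho\le\e$ outside a set of measure less than $\e$.
\end{lem}

\begin{proof}
The set $\{g>0\}$ has finite measure, so we can choose $t\in(0,\e/2)$ with $\lambda\{0<g\le t\}<\e/3$. Let $g'=(g-t)_+$ and $\rho_r=\mu*\chi_r$. Choose $\kappa:Z\to[0,1]$ with $\kappa R\rho_r=\min(g',R\rho_r)$, and with $\kappa=0$ where $g'=0$. By Lemma \ref{smooth}, $\kappa R\rho_r$ is as close to $g'$ in $L^1$ as we wish once $r$ is small.

Apply Lemma \ref{key} to $\rho_r$ and $\kappa$ with a small tolerance, and call the result $\rho$. By Chebyshev's inequality, outside a set of measure less than $2\e/3$ we have $|R\rho-g'|\le t$, and also $R\rho=0$ wherever $g=0$. At the remaining points with $g>t$, it follows that $0\le g-R\rho\le2t$.
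\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b), and let $\rho_j$ correspond to $\e=2^{-j}$. Then $R\rho_j\to g$ almost everywhere. A subsequence of $(\rho_j)$ converges weakly to a measure $\mu$ on $Q$ of mass at most $M$. For nonnegative $\psi\in C_c(Z)$, Fatou's lemma and \eqref{adjoint} give
\[
\int\psi g\,d\lambda\le\lim\int(R^*\psi)\,\rho_j=\int\psi\,dR\mu
\]
along this subsequence. This proves (a).

Now assume (a). Let $U=\nbhd{Q}{\e}\cap\Omega$, and let $Q'\subset U$ be a compact neighborhood of $Q$. By Lemma \ref{smooth}, $g$ vanishes almost everywhere on $\{R\one_{Q'}=0\}$. After setting $g=0$ on a set of measure less than $\e/2$, we may therefore assume that $R\one_{Q'}\ge c>0$ wherever $g>0$. Choose numbers $\e_j>0$ with
\[
\sum_{j\ge1}\e_j<\e/2,\qquad c^{-1}|Q'|\sum_{j\ge1}\e_j<\e.
\]

Start with $g_0=g$ and $\mu_0=\mu$. Given $g_{j-1}\lambda\le R\mu_{j-1}$, Lemma \ref{below} provides $\rho_j$ supported in $U$, of mass $\|\mu_{j-1}\|$, such that
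\[
0\le g_{j-1}-R\rho_j\le\e_j\quad\text{outside a set }S_j\text{ with }\lambda(S_j)<\e_j.
\]
Put $g_j=(g_{j-1}-R\rho_j)\one_{Z\setminus S_j}$. This function is at most $\e_j$, and it vanishes wherever $g$ does. Hence $g_j\lambda\le R\mu_j$ for $\mu_j=c^{-1}\e_j\one_{Q'}\,dx$, and the induction continues.

The function $\rho=\sum\rho_j$ has integral at most $M+\e$. Outside $\bigcup S_j$ we have $g=R\rho_1+\dots+R\rho_j+g_j$ for all $j$, and so $R\rho=g$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onto}]
Let $Z_1\subset Z_2\subset\cdots$ be sets of finite measure with union $Z$. Suppose that $f_1,\dots,f_{j-1}\in L^1(\Omega)$ have been chosen. The function
\[
g_j=g-\sum_{i<j}Rf_i
\]
is finite almost everywhere and vanishes outside $Z^*$. So there are a compact set $Q_j\subset\Omega$ and a constant $C_j$ such that $|g_j|\le C_jR\one_{Q_j}$ on a set $Z_j'\subset Z_j$ with $\lambda(Z_j\setminus Z_j')<2^{-j}$.

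Apply Theorem \ref{main} to the positive and negative parts of $g_j\one_{Z_j'}$, and subtract the results. We obtain $f_j\in L^1(\Omega)$ such that
\[
Rf_j=g_j\one_{Z_j'}\quad\text{and}\quad R|f_j|\le|g_j|
\]
outside a set $S_j$ with $\lambda(S_j)<2^{-j}$.

By the Borel--Cantelli lemma, almost every $z\in Z$ lies in $Z_j'\setminus S_j$ for all large $j$. For such $z$ and all large $j$, we have $g_{j+1}(z)=0$, and hence $R|f_{j+1}|(z)=0$. Each $R|f_j|$ is finite almost everywhere. Therefore $\sum_jR|f_j|<\infty$ and $\sum_jRf_j=g$ almost everywhere. Let $f=\sum_jf_j$ where the series converges absolutely, and let $f=0$ elsewhere. Dominated convergence on almost every fiber completes the proof.
\end{proof}

\subsection{Prescribed absolute continuity}
For $B\subset A$, write $Z_B=\{(\alpha,y)\in Z:\alpha\in B\}$. Both parts of Theorem \ref{ac} come from the following limit of rearrangements.

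\begin{lem}[Passing to a limit]\label{limit}
Let $\rho_0\in\cD$, let $B\subset A$ be Borel, and let $g$ be a Borel function with $0\le g\le R\rho_0$ and $g=R\rho_0$ on $Z_B$. For every $\e>0$ there is a compactly supported measure $\mu$ on $\Omega$, with $\|\mu\|=\|\rho_0\|$, such that the absolutely continuous part $u\lambda$ of $R\mu$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\|u-g\|_{L^1(\lambda)}\le\e$, and $u\le g$ outside $Z_B$;
\item $R\mu=u\lambda$ on $Z_B$;
\item the set $\bigl(\Sh(\supp\mu)\cap\{g=0\}\bigr)\setminus Z_B$ is $\lambda$-null.
\end{enumerate}
\end{lem}

\begin{proof}
We construct functions $\rho_j\in\cD$ and $u_j$, with $0\le u_j\le R\rho_j$ and $u_j=R\rho_j$ on $Z_B$, starting from $u_0=g$. Given these, apply Lemma \ref{key} with $\kappa=u_j/R\rho_j$ (where $0/0=0$) and a tolerance $\e_j$. Call the results $\rho_{j+1}$ and $S_j$, and put
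\[
u_{j+1}=R\rho_{j+1}\ \text{ on }Z_B,\qquad u_{j+1}=\min(u_j,R\rho_{j+1})\ \text{ outside }Z_B.
\]
We take $\e_0$ small and require $\e_{j+1}\le\e_j/2$. Then the supports stay in a compact subset of $\Omega$. Testing against Lipschitz functions shows that $\rho_j$ converges weakly to a measure $\mu$ of the same mass. We impose three further smallness conditions.

First, we have
\[
\int(u_j-R\rho_{j+1})_+\,d\lambda\le\e_j+\int_{S_j}u_j\,d\lambda,
\]
which tends to $0$ with $\e_j$. The difference between the integrals of $R\rho_{j+1}$ and $R\rho_j$ over $Z_B$ also tends to $0$ with $\e_j$, because $R^*\one_{Z_B}$ is continuous. These two facts allow us to choose $\e_j$ so that
\begin{equation}\label{cauchy}
\|u_{j+1}-u_j\|_{L^1}\le2^{-j-1}\e.
\end{equation}

Second, choose a compact subset of $S_j$ carrying all but $\e_j$ of the integral of $R\rho_{j+1}$ over $S_j$. Choose a continuous function $\psi_j:Z\to[0,1]$ that vanishes on this subset and satisfies $\lambda\{\psi_j\ne1\}<\e_j$. Then $\int\psi_jR\rho_{j+1}\,d\lambda\le\int u_j\,d\lambda+2\e_j$. All later steps together move mass by at most $4\e_{j+1}$, and $R^*\psi_j$ is continuous. So if $\e_{j+1}$ is small enough, then
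\begin{equation}\label{spike}
\int\psi_j\,dR\mu\le\int u_j\,d\lambda+3\e_j.
\end{equation}

Third, the shadows of the closed $s$-neighborhoods of $\supp\rho_{j+1}$ decrease to $\Sh(\supp\rho_{j+1})$ as $s\to0$. So if $\e_{j+1}$ is small enough, then
\begin{equation}\label{shadow}
\lambda\bigl(\Sh(\supp\mu)\setminus\Sh(\supp\rho_{j+1})\bigr)<\e_j.
\end{equation}

By \eqref{cauchy}, the functions $u_j$ converge in $L^1$ to a function $u$ satisfying (a). Since $R\rho_j\ge u_j$ and $(R\rho_j)\lambda\to R\mu$ weakly, the density $\tilde u$ of the absolutely continuous part of $R\mu$ satisfies $\tilde u\ge u$. On the other hand, \eqref{spike} gives
\[
\int\tilde u\,d\lambda=\lim_j\int\psi_j\tilde u\,d\lambda\le\int u\,d\lambda.
\]
Hence $\tilde u=u$. By the continuity of $R^*\one_{Z_B}$,
\[
R\mu(Z_B)=\lim_j\int_{Z_B}R\rho_j\,d\lambda=\int_{Z_B}u\,d\lambda,
\]
which proves (b). Finally, every $u_j$ vanishes on $\{g=0\}\setminus Z_B$. By Lemma \ref{key}(b) and \eqref{shadow}, the set in (c) has measure at most $2\e_j$ for every $j$.
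\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
For (a), apply Lemma \ref{limit} to any $\rho_0\in\cD$ of mass $1$, with $g=\one_{Z_B}R\rho_0$. Then $R\mu$ is absolutely continuous on $Z_B$ and singular outside $Z_B$.

For (b), let $Q_1\subset Q_2\subset\cdots$ be compact sets of positive measure with union $\Omega$. Apply Lemma \ref{limit} with $B=\varnothing$, $\rho_0=\one_{Q_j}$, $\e=1/j$, and the function $g_j=\one_WR\one_{Q_j}$. Call the resulting measure $\mu_j$, and let $u^{(j)}\lambda$ be the absolutely continuous part of $R\mu_j$. Put
\[
\mu=\sum_{j\ge1}2^{-j}\frac{\mu_j}{\|\mu_j\|},\qquad E=\bigcup_j\supp\mu_j.
\]
Every $u^{(j)}$ vanishes outside $W$, and $\lambda(\Sh(E)\setminus W)=0$.

Let $N\subset W$ be the set where all the $u^{(j)}$ vanish. Then $\int_Ng_j\,d\lambda\le1/j$ for every $j$. Since $W\subset Z^*$, the functions $g_j$ increase to a limit that is positive on $W$. Hence $\lambda(N)=0$, and the absolutely continuous part of $R\mu$ is equivalent to $\lambda|_W$. Passing to sections gives the theorem.
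\end{proof}

\appendix
\section{Rigidity of square integrable projections}\label{appendix}

We justify Remark \ref{L2remark}. The argument uses the classical energy identities behind the projection theorems \cite{Mattila}, restricted to a set of planes as in \cite{CT}. We set $\|\pi_V\mu\|_{L^2}=\infty$ when $\pi_V\mu$ has no square integrable density.

\begin{prop}
Suppose $(n,k)\ne(2,1)$, and let $J\subset G(n,k)$ be a sufficiently small ball. Every finite positive measure $\mu$ on $\R^n$ satisfies
\[
\int_J\|\pi_V\mu\|_{L^2}^2\,dV\le\int_{G(n,k)\setminus J}\|\pi_V\mu\|_{L^2}^2\,dV.
\]
\end{prop}

\begin{proof}
By convolution with Gaussians, Plancherel's theorem and monotone convergence, we may assume that $\mu$ has a smooth bounded density. Let $\check\mu(x)=\mu(-x)$. Then
\[
\|\pi_V\mu\|_{L^2}^2=\int_{V^\perp}\mu*\check\mu=\int_V|\widehat\mu|^2.
\]
For a Borel set $B\subset G(n,k)$, let $p_B(x)$ be the probability that a uniformly chosen $k$-plane orthogonal to $x$ belongs to $B$. Let $q_B(\xi)$ be the same probability for a $k$-plane containing $\xi$. Integrating over $B$ gives
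\[
\int_B\|\pi_V\mu\|_{L^2}^2\,dV
=c\int p_B(x)\,\frac{\mu*\check\mu(x)}{|x|^k}\,dx
=c'\int q_B(\xi)\,\frac{|\widehat\mu(\xi)|^2}{|\xi|^{n-k}}\,d\xi,
\]
and both integrands are nonnegative.

If $k\le n-2$, then the planes orthogonal to $x$ form a manifold of positive dimension. By rotation invariance, $p_J\le1/2$ everywhere when $J$ is small. If $k\ge2$, then $q_J\le1/2$ for the same reason. One of these cases applies unless $(n,k)=(2,1)$, and either one gives the inequality.
\end{proof}

\end{document}
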